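\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\Gamma}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\att}{\mathrm{att}}
\newcommand{\jum}{\mathrm{jum}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\begin{center}
{\Large\textbf{The radius, attachment number and alternating jump\\[1ex] of tetravalent half-arc-transitive graphs}}\\[3ex]
Claude. Autonomous unpublished manuscript
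\end{center}

\hrule
\begin{abstract}
The alternating cycles of a tetravalent half-arc-transitive graph give rise to three parameters: the radius $r$, the attachment number $a$, which divides $2r$, and the alternating jump $q$. Poto\v cnik and \v Sparl asked whether $a$ always divides $r$. Ramos Rivera and \v Sparl proved that it does unless $a=4$ or $q=a/2-1$.

In this paper the question is answered in the negative, and all triples $(r,a,q)$ that occur are determined. In particular, a triple with $a\nmid r$ occurs if and only if $a<r$, $4\mid a$ and $q=a/2-1$. One of the tools is a theorem stating that every group of automorphisms of a finite simple $3$-edge-connected graph lifts to the full automorphism group of some finite regular cover. This confirms a conjecture of Poto\v cnik and Spiga for such graphs.
\end{abstract}
\hrule

\section{Introduction}

Graphs in this paper are simple and connected. They are also finite, apart from some auxiliary covering graphs. Automorphisms act on the right. A graph $\G$ is {\em $G$-half-arc-transitive}, where $G\le\aut(\G)$, if $G$ is transitive on the vertices and on the edges of $\G$ but not on its arcs. It is {\em half-arc-transitive} if this holds for $G=\aut(\G)$.

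Let $\G$ be tetravalent and $G$-half-arc-transitive. Each of the two orbits of $G$ on the arcs is an orientation of $\G$, and we fix one of them. Maru\v si\v c~\cite{Mar98} proposed to study $\G$ through its {\em $G$-alternating cycles}, in which any two consecutive edges have a common head or a common tail. These cycles have a common length $2r$, and $r=\rad_G(\G)$ is the {\em $G$-radius}. The non-empty intersections of two of them are the {\em $G$-attachment sets}, and their common size $a=\att_G(\G)$ is the {\em $G$-attachment number}. Ramos Rivera and \v Sparl~\cite{RamSpa} added the {\em $G$-alternating jump} $q=\jum_G(\G)$, which compares the two cyclic orders that an attachment set inherits from the cycles containing it (see Section~\ref{sec:pre}). The reference to $G$ is dropped when $G=\aut(\G)$.

It is natural to ask which values these parameters take on half-arc-transitive graphs. For the {\em tightly attached} graphs, those with $a=r$, the answer follows from the classification in~\cite{Mar98,Spa08}. Maru\v si\v c and Waller~\cite{MarWal00} constructed half-arc-transitive graphs with prescribed attachment numbers. The number $a$ always divides $2r$, and it divides $r$ in every tetravalent half-arc-transitive graph with at most $1000$ vertices~\cite{PotSpiVer15}. This led Poto\v cnik and \v Sparl to ask whether $a\mid r$ holds in general \cite[Question~1]{PotSpa17}. It does if $a=2$~\cite{MarWal00} and, more generally, if $4\nmid a$ \cite[Theorem~2]{PotSpa17}. The strongest result known to us is \cite[Theorem~6.5]{RamSpa}. It states that if $a\nmid r$ and $4<a<r$, then $\G$ is arc-transitive, except possibly when $q=a/2-1$ and the graph of alternating cycles is not bipartite. Whether this exceptional situation arises for any group $G$ is \cite[Question~6.4]{RamSpa}. The case $a=4$ also remained open.

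\medskip
We show that both of the remaining cases occur, with every radius that arithmetic allows. For each $a$ divisible by $4$ and each odd $\ell\ge3$ there are infinitely many tetravalent half-arc-transitive graphs with attachment number $a$ and radius $\ell a/2$ (see Theorem~\ref{the:counter}). So the question of Poto\v cnik and \v Sparl has a negative answer, already for $r=6$ and $a=4$. We then determine all the triples $(r,a,q)$ of tetravalent half-arc-transitive graphs (see Theorem~\ref{the:main}). Apart from the tightly attached triples, they are the triples with $a<r$ in which either $a\mid r$ and the jump is arbitrary, or $a\nmid r$, $4\mid a$ and $q=a/2-1$.

The proof has three parts. In Section~\ref{sec:mon} we find the exact obstruction to the existence of the orientation-reversing automorphism constructed in~\cite{RamSpa}. In Sections~\ref{sec:cov} and~\ref{sec:alt} we show that every other unwanted automorphism can be removed by passing to a cover with the same parameters (see Theorem~\ref{the:cover}). In Section~\ref{sec:ex} we construct graphs in which the obstruction is present.

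The second part rests on a general result. Poto\v cnik and Spiga conjectured that, under a mild assumption, every group of automorphisms of a graph lifts to the full automorphism group of a finite regular cover \cite[Conjecture~10]{PotSpi}. They proved this for certain arc-transitive groups, including the $2$-arc-transitive ones. Related results were obtained by Spiga and Xia~\cite{SpiXia} for some half-arc-transitive actions of simple groups, and by Lek\v se~\cite{Lek} for premaniplexes. We prove the conjecture for all $3$-edge-connected graphs (see Theorem~\ref{the:lift}).

\section{Preliminaries}\label{sec:pre}

Let $\G$ be a tetravalent $G$-half-arc-transitive graph. Throughout the paper we write $r=\rad_G(\G)$, $a=\att_G(\G)$, $q=\jum_G(\G)$ and $\ell=2r/a$. The following facts come from~\cite{Mar98,MarPra99} and are summarised in \cite[Section~2]{PotSpa17}. We have $r\ge2$, and $\ell$ is an integer. Every edge lies on one $G$-alternating cycle and every vertex on two. The attachment sets on a $G$-alternating cycle $(u_0,\dots,u_{2r-1})$ are the $\ell$ sets $\{u_{j+i\ell}: i\in\ZZ_a\}$. If $\ell=1$, then $\G$ is an arc-transitive circulant. Note that $a<r$ means $\ell\ge3$, and $a\mid r$ means that $\ell$ is even.

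The {\em graph of alternating cycles} $\Alt_G(\G)$ has the $G$-alternating cycles as vertices, two of them being adjacent if they meet. It is connected and $\ell$-valent, $G$ is transitive on its vertices, and its edges correspond to the attachment sets.

The next proposition collects the results of~\cite{RamSpa} that we use.

\begin{proposition}[{\cite[Lemmas~3.1, 3.2, 6.1 and Theorem~5.2]{RamSpa}}]\label{pro:RS}
Let $\G$ be a tetravalent $G$-half-arc-transitive graph.
\begin{itemize}\itemsep=0pt
\item[(i)] If $(u_0,\dots,u_{2r-1})$ and $(v_0,\dots,v_{2r-1})$ are the two $G$-alternating cycles through $u_0=v_0$, then there is $c\in\ZZ_a^*$ such that $u_{i\ell}=v_{ci\ell}$ for all $i$. The set $\{\pm c,\pm c^{-1}\}$ depends only on $\G$ and $G$.
\item[(ii)] If $a<r$ and $a\nmid r$, then $c^2=\pm1$, and the elements of $G$ fixing every $G$-alternating cycle form a cyclic group of order $a/2$.
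\end{itemize}
\end{proposition}

The jump $q$ is the least non-negative integer representing one of $\pm c,\pm c^{-1}$. Thus $q=0$ for $a=1$ and $q=1$ for $a=2$. We call an integer $q$ {\em reduced modulo $a$} if it is coprime to $a$ and is the least non-negative integer congruent modulo $a$ to one of $\pm q,\pm q^{-1}$. Every jump is reduced.

\begin{proposition}\label{pro:tight}
Let $q$ be reduced modulo $r\ge 2$. A tightly attached tetravalent half-arc-transitive graph with radius $r$ and jump $q$ exists if and only if $q^2\not\equiv\pm1\pmod r$. In that case there are infinitely many.
\end{proposition}

\begin{proof}
By \cite[Theorem~3.4]{Mar98} and \cite[Theorem~1.2]{Spa08}, the tightly attached half-arc-transitive graphs of radius $r$ are the graphs $\X_o(m,r;c)$ (for odd $r\ge 3$) and $\X_e(m,r;c,t)$ (for even $r\ge4$) defined there, with $c\in\ZZ_r^*$ and $c^2\ne\pm1$, apart from some exceptions having $m\in\{3,6\}$. These graphs have order $mr$. Their jump is the least non-negative representative of $\pm c,\pm c^{-1}$ \cite[Proposition~4.3]{RamSpa}. They are defined, with $t=0$, whenever $m\ge4$ is even, $c^m=1$ and $1+c+\dots+c^{m-1}=0$. This holds for each multiple $m$ of $2r$ times the order of $c$.
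\end{proof}

For coverings we use the terminology of~\cite{PotSpi}. Let $\T\to X$ be the universal covering of a finite graph $X$, and let $F\le\aut(\T)$ be its group of covering transformations, a free group of finite rank. The regular covers of $X$ are the quotients $\T/N$ with $N\trianglelefteq F$. The automorphisms of $\T/N$ are those induced by the normaliser of $N$ in $\aut(\T)$. We need the following special case of a theorem of Poto\v cnik and Spiga.

\begin{proposition}[{\cite[Theorem~5 and Lemma~6]{PotSpi}}]\label{pro:PS}
Let $X$ be a finite $3$-edge-connected graph and $H\le\aut(X)$. There is a regular covering of $X$, whose group of covering transformations is a finite $3$-group, along which the elements of $H$ lift and no other automorphism of $X$ does.
\end{proposition}

\section{The monodromy of the alternating cycles}\label{sec:mon}

In this section $\G$ is a tetravalent $G$-half-arc-transitive graph with $a<r$, and $X=\Alt_G(\G)$. Let $R_G(\G)$ be the group of all automorphisms of $\G$, in $G$ or not, that map every $G$-alternating cycle to itself.

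For a $G$-alternating cycle $C$, let $R_C$ be the group of rotations of $C$ through multiples of $\ell$ steps. It is cyclic of order $a$ and acts regularly on each attachment set on $C$. If $C'$ meets $C$, then by Proposition~\ref{pro:RS}(i) each element of $R_C$ agrees on $C\cap C'$ with a unique element of $R_{C'}$. This defines mutually inverse isomorphisms $\phi_{C,C'}\colon R_C\to R_{C'}$ and $\phi_{C',C}$.

Composing these isomorphisms along a closed walk $W$ of $X$ based at $C$ gives an automorphism of $R_C$. It raises every element to some power $\mu(W)\in\ZZ_a^*$. The resulting homomorphism $\mu\colon\pi_1(X,C)\to\ZZ_a^*$ has an image $M_G(\G)$ which is independent of $C$. We call it the {\em monodromy group}.

\begin{lemma}\label{le:fixed}
For each $G$-alternating cycle $C$, restriction to $C$ is an isomorphism from $R_G(\G)$ onto the subgroup of $R_C$ fixed pointwise by $M_G(\G)$.
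\end{lemma}

\begin{proof}
An element of $R_G(\G)$ fixes every attachment set, so it preserves the residues modulo $\ell$ of the positions on $C$. No reflection of $C$ does this, since $\ell\ge3$. Hence its restriction to $C$ lies in $R_C$, and its restrictions to adjacent cycles correspond under $\phi_{C,C'}$. Conversely, a choice of one element in each $R_C$, compatible with all the $\phi_{C,C'}$, is a well-defined permutation of $V(\G)$ mapping edges to edges. As $X$ is connected, such a choice is determined by its member at one cycle $C$. An element of $R_C$ extends to such a choice precisely when it is fixed by transport along every closed walk.
\end{proof}

If $a\mid r$, then all these rotations are through an even number of steps, so $R_G(\G)$ preserves the orientation. For $a\nmid r$ we have the following exact form of \cite[Theorem~6.5]{RamSpa}. Its proof develops the argument given there.

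\begin{theorem}\label{the:mon}
Let $\G$ be a tetravalent $G$-half-arc-transitive graph with $a<r$ and $a\nmid r$. Then $M_G(\G)\subseteq\{1,1+a/2\}$, and the following hold.
\begin{itemize}\itemsep=0pt
\item[(i)] If $M_G(\G)$ is trivial, then some element of $R_G(\G)$ rotates a $G$-alternating cycle through $\ell$ steps, and $\G$ is arc-transitive.
\item[(ii)] If $M_G(\G)$ is nontrivial, then $4\mid a$, $q=a/2-1$, and $R_G(\G)$ preserves the orientation of $\G$.
\item[(iii)] If $a>4$, then $M_G(\G)$ is nontrivial if and only if $q=a/2-1$ and $\Alt_G(\G)$ is not bipartite.
\end{itemize}
\end{theorem}

\begin{proof}
Here $\ell$ is odd and $a$ is even. By Proposition~\ref{pro:RS}(ii) and Lemma~\ref{le:fixed}, the monodromy group fixes the subgroup of index $2$ in $R_C$. This gives the inclusion. If $M_G(\G)$ is trivial, then by Lemma~\ref{le:fixed} the $\ell$-step rotation of $C$ extends to $\G$. It reverses the orientation on $C$, so together with $G$ it generates an arc-transitive group. This proves (i).

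Choose an $\ell$-step rotation as a generator of each $R_C$. By Proposition~\ref{pro:RS}, each $\phi_{C,C'}$ is then multiplication by $\pm q$, and $q^2\equiv\pm1\pmod a$. Therefore $\mu(W)=\pm1$ if $W$ has even length, and $\mu(W)=\pm q$ if it has odd length.

Suppose that $\mu(W)=1+a/2$. This is a unit modulo $a$, so $4\mid a$. If $a=4$, then $q=1=a/2-1$. If $a>4$, then $1+a/2\ne\pm1$ in $\ZZ_a$, so $W$ has odd length and $q=a/2-1$. In both cases Lemma~\ref{le:fixed} shows that $R_G(\G)$ rotates every alternating cycle through multiples of $2\ell$ steps only. This proves (ii) and one implication of (iii). Conversely, if $a>4$ and $q=a/2-1$, then $\pm q\ne1$ in $\ZZ_a$, so $\mu(W)\ne1$ for each closed walk of odd length.
\end{proof}

\section{The covers with a prescribed automorphism group}\label{sec:cov}

In this section $X$ is a finite $3$-edge-connected graph, $\T$ and $F$ are as in Section~\ref{sec:pre}, and $F'$ is the commutator subgroup of $F$.

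Proposition~\ref{pro:PS} controls those automorphisms of a cover that project to $X$. To force all of them to project, we recover $X$ from the harmonic functions on an infinite cover. The use of harmonic functions on abelian covers goes back to the standard realisations of Kotani and Sunada~\cite{KotSun}; see~\cite{CCS} for recent work on maximal abelian covers. The first step of the proof below is the classical Choquet--Deny argument.

\begin{lemma}\label{le:harm}
Let $F_0$ be a normal subgroup of finite index in $F$, and let $J=F_0\cap F'$. Every automorphism of $\T$ that normalises $J$ also normalises $F$.
\end{lemma}

\begin{proof}
Let $Z=\T/J$. The abelian group $\Lambda=F_0/J$ acts on $Z$ with finitely many vertex orbits. A function $f\colon V(Z)\to\RR$ is {\em harmonic} if its value at each vertex is the average of its values at the neighbours. As $Z$ is connected, a harmonic function attaining its supremum is constant.

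We first show that every bounded harmonic function $h$ on $Z$ is constant. Fix $\lambda\in\Lambda$, and put $\psi(v)=h(v\lambda)-h(v)$ and $c=\sup\psi$. There are a vertex $v_0$ and elements $\lambda_j\in\Lambda$ with $\psi(v_0\lambda_j)\to c$. After passing to a subsequence, the functions $v\mapsto h(v\lambda_j)$ converge pointwise to a bounded harmonic function $h^*$. Since $\Lambda$ is abelian, $h^*(v\lambda)-h^*(v)=\lim\psi(v\lambda_j)$. This harmonic function is at most $c$ and equals $c$ at $v_0$, so it is constant. Hence $h^*(v\lambda^n)=h^*(v)+nc$ for all $n$, which forces $c=0$. The same applies to $-h$, so $\psi=0$. Thus $h$ is $\Lambda$-invariant. It takes finitely many values and is therefore constant.

For an arc $(u,v)$ of $Z$ put $df(u,v)=f(v)-f(u)$. Let $\mathcal H$ be the space of harmonic functions $f$ for which $df$ is bounded. A {\em flow} on $X$ is an antisymmetric real function on the arcs whose sum over the arcs leaving any vertex is zero. The flows form the space $H_1(X;\RR)$, with the inner product given by summation over the edges. For $w\in F$, let $[w]$ be the flow of the closed walk obtained by projecting a path from $v$ to $vw$. The map $w\mapsto[w]$ identifies $F/F'$ with the lattice of integral flows.

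We claim that the functions $df$ with $f\in\mathcal H$ are exactly the pullbacks to $Z$ of the flows on $X$. Given a flow $\omega$, sum its pullback along the paths from a fixed vertex of $\T$. This yields a harmonic function $f_\omega$ on $\T$ with $f_\omega(vw)-f_\omega(v)=\la\omega,[w]\ra$ for $w\in F$. It is $J$-invariant, so it defines an element of $\mathcal H$ with the required differences.

Conversely, let $f\in\mathcal H$ and $\lambda\in\Lambda$. The distance from $v$ to $v\lambda$ is constant on $\Lambda$-orbits and hence bounded. So $f(v\lambda)-f(v)$ is a bounded harmonic function of $v$, that is, a constant $c(\lambda)$. The map $c$ is a homomorphism, and $\Lambda$ embeds with finite index in $F/F'$. There is therefore a flow $\omega$ with $c(\lambda)=\la\omega,[\lambda]\ra$ for all $\lambda$. Now $f-f_\omega$ is harmonic and $\Lambda$-invariant, hence constant. This proves the claim.

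Any two distinct arcs $e,e'$ of $X$ are distinguished by some flow. Indeed, by $3$-edge-connectivity there is a cycle through $e$, which can be chosen to avoid the edge of $e'$ unless $e'$ is the reverse of $e$. The unit flow around this cycle distinguishes $e$ from $e'$. Consequently, two arcs of $Z$ lie over the same arc of $X$ if and only if $df$ takes equal values on them for every $f\in\mathcal H$.

This relation is invariant under $\aut(Z)$. An automorphism of $\T$ normalising $J$ induces an automorphism of $Z$, so it permutes the $F$-orbits on the arcs of $\T$. Since $F$ consists of all the automorphisms of $\T$ that fix each of these orbits, it normalises $F$.
\end{proof}

\begin{theorem}\label{the:lift}
Let $X$ be a finite $3$-edge-connected graph, let $H\le\aut(X)$ and let $g$ be a positive integer. There is a finite regular covering $Y\to X$ of odd degree such that $Y$ has girth greater than $g$, the group $H$ lifts, and its lift is $\aut(Y)$.
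\end{theorem}

\begin{proof}
Let $\tilde H$ be the lift of $H$ to $\T$. By Proposition~\ref{pro:PS} there is $F_1\trianglelefteq F$, of index a power of $3$, such that the automorphisms of $\T$ normalising both $F$ and $F_1$ are exactly the elements of $\tilde H$.

For $w\in F$ let $|w|$ be the least distance between $v$ and $vw$ over $v\in V(\T)$. This number is invariant under conjugation in $\aut(\T)$. Only finitely many conjugacy classes of $F$ have $|w|\le g$. As $F$ is finitely generated and residually a finite $5$-group, it has a characteristic subgroup $F_2$, of index a power of $5$, containing no $w\ne1$ with $|w|\le g$.

Put $F_0=F_1\cap F_2$ and $J=F_0\cap F'$. The group $F_0$ is finitely generated and $F_0/J$ is abelian, hence finitely presented. So $J$ is the normal closure in $F_0$ of a finite set. Thus, for some $L$, the group $J$ is generated by elements $w$ with $|w|\le L$. Choose a prime $p>\max\{5,L\}$ and put
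$$N=F_0\cap F'F^p,\qquad Y=\T/N.$$
Then $\tilde H$ normalises $N$, the girth of $Y$ exceeds $g$, and
\begin{equation}\label{eq:prod}
F/N\cong F/F_1\times F/F_2\times F/F'F^p,
\end{equation}
because the three factors have coprime orders. In particular, the degree is odd.

If $w\in N$ and $|w|\le L$, then the values of the flow $[w]$ are multiples of $p$ of absolute value at most $L$. Hence $[w]=0$ and $w\in J$. Since $J\le N$, it follows that $J=\la w\in N: |w|\le L\ra$.

Now let $\alpha\in\aut(\T)$ normalise $N$. By the last equality $\alpha$ normalises $J$, so by Lemma~\ref{le:harm} it normalises $F$. By~(\ref{eq:prod}), $F_1/N$ is the set of elements of $F/N$ of order coprime to $3$. So $\alpha$ normalises $F_1$ as well, and $\alpha\in\tilde H$. Therefore $\aut(Y)=\tilde H/N$.
\end{proof}

A connected vertex-transitive graph has edge-connectivity equal to its valency \cite[Lemma~3.3.3]{GodRoy}. So the theorem applies to each tetravalent $G$-half-arc-transitive graph and yields a half-arc-transitive cover with the same vertex-stabilisers, a consequence of the conjecture anticipated in~\cite{PotSpi}. Such a cover need not have the same radius or attachment number. To keep these fixed we cover the graph of alternating cycles instead.

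\section{The covers of the graph of alternating cycles}\label{sec:alt}

In this section $\G$ is again a tetravalent $G$-half-arc-transitive graph with $a<r$, and $X=\Alt_G(\G)$. Let $\bar G$ be the group induced by $G$ on $X$.

\begin{construction}\label{con:pull}
Let $\wp\colon Y\to X$ be a regular covering, finite or infinite, along which $\bar G$ lifts. For $v\in V(\G)$ let $e(v)$ be the edge of $X$ joining the two alternating cycles through $v$. The vertices of $\G^Y$ are the pairs $(v,e)\in V(\G)\times E(Y)$ with $\wp(e)=e(v)$. For $y\in V(Y)$ let $C_y$ be the copy of the cycle $\wp(y)$ in which each vertex $v$ is replaced by $(v,e)$, where $e$ is the unique edge at $y$ lying over $e(v)$. The edges of $\G^Y$ are the edges of the cycles $C_y$, oriented as in $\G$. Let $G^Y$ be the group of all maps $(v,e)\mapsto(v\gamma,e\tilde\gamma)$, where $\gamma\in G$ and $\tilde\gamma$ is a lift of the automorphism induced by $\gamma$ on $X$.
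\end{construction}

The graph $\G^Y$ is connected, and $(v,e)\mapsto v$ is a regular covering of $\G$ with the same group of covering transformations as $\wp$. The group $G^Y$ is the lift of $G$, so it is half-arc-transitive. Its alternating cycles are the $C_y$. Two of them, $C_y$ and $C_{y'}$, meet only if $e=yy'$ is an edge of $Y$, and then they meet in the copy $D_e$ of the intersection $\wp(y)\cap\wp(y')$. Hence $(\G^Y,G^Y)$ has the same parameters $r,a,q$ as $(\G,G)$, and its graph of alternating cycles is $Y$. A closed walk of $Y$ has the same value of $\mu$ as its projection to $X$.

We first consider $\Delta=\G^\T$, where $\T\to X$ is the universal covering. Here the attachment sets can be recognised without reference to the group.

\begin{lemma}\label{le:sep}
Let $B$ be a set of at most $a$ vertices of $\Delta$. Then $\Delta-B$ has at least two infinite components if and only if $B=D_e$ for some edge $e$ of $\T$.
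\end{lemma}

\begin{proof}
The set $D_e$ separates the cycles on the two sides of $e$. Each side contains an infinite subtree avoiding the ends of $e$, and the cycles of this subtree form an infinite connected subgraph disjoint from $D_e$.

Conversely, suppose that $\Delta-B$ has two infinite components. Only finitely many cycles $C_y$ meet $B$, so each of the two components contains a whole cycle $C_y$. Call these cycles $C_0$ and $C_m$. Let $C_0,C_1,\dots,C_m$ correspond to the path of $\T$ between them, and put $D_i=C_{i-1}\cap C_i$.

For $1\le i<m$ the vertices of $D_i$ and $D_{i+1}$ alternate around $C_i$. Each of the two directions of $C_i$ thus gives $a$ disjoint paths from $D_i$ to $D_{i+1}$, and these two systems share only the vertices of $D_i\cup D_{i+1}$. Fix a direction on every $C_i$ and concatenate. We obtain $a$ disjoint paths from $D_1\subseteq C_0$ to $D_m\subseteq C_m$. The set $B$ meets each of them, so it consists of exactly one vertex from each. The same is true after all the directions are reversed, whence $B\subseteq D_1\cup\dots\cup D_m$.

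Let $i$ be least with $B\cap D_i\ne\emptyset$, and note that $i<m$. Suppose that $D_i\not\subseteq B$. Then there is $v\in D_i\cap B$ such that the next vertex $v'$ of $D_i$, in the chosen direction of $C_i$, is not in $B$. Let $w$ be the vertex of $D_{i+1}$ between $v$ and $v'$. It lies on the path through $v$, whose only vertex in $B$ is $v$. Follow the path through $v'$ from $D_1$ to $v'$, go backwards along $C_i$ to $w$, and follow the path through $v$ from $w$ to $D_m$. This joins $C_0$ to $C_m$ and avoids $B$, a contradiction. Hence $B=D_i$.
\end{proof}

We pass to finite graphs by the familiar device of generating a fundamental group by short cycles (compare~\cite{SalTes}).

\begin{lemma}\label{le:girth}
If $X$ has girth greater than $4r$, then every automorphism of $\G$ permutes the $G$-alternating cycles.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:sep}, $\aut(\Delta)$ acts on the quotient of $\Delta$ by the partition into the sets $D_e$. Each $C_y$ projects onto a cycle of length $\ell\ge3$ in this quotient. Since $\T$ is a tree, these cycles are the maximal $2$-connected subgraphs of the quotient. The edges of $C_y$ are precisely the edges of $\Delta$ that project into the corresponding cycle. So $\aut(\Delta)$ permutes the cycles $C_y$, and it suffices to show that every automorphism of $\G$ lifts to $\Delta$.

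The group $\pi_1(\Delta)$ is normally generated by cycles of length at most $4r$. To see this, take a closed walk. It lies in the union of the $C_y$ with $y$ in a finite subtree of $\T$, and we use induction on the size of this subtree. If the walk lies in the union of two adjacent cycles, which has at most $4r$ vertices, the assertion is clear. Otherwise let $y$ be a leaf of the subtree and $y'$ its neighbour. Each maximal subwalk along $C_y$ starts and ends in $C_y\cap C_{y'}$. Modulo a closed walk of $C_y\cup C_{y'}$ it can be replaced by a walk along $C_{y'}$, and induction applies.

Next take a closed walk of length at most $4r$ in $\G$. The alternating cycles containing its successive edges, with consecutive repetitions deleted, form a closed walk of length at most $4r$ in $X$. By the assumption on the girth, that walk lifts to a closed walk of $\T$. So the original walk lifts to a closed walk of $\Delta$.

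The image of $\pi_1(\Delta)$ in $\pi_1(\G)$ is therefore the normal subgroup generated by all closed walks of length at most $4r$. This subgroup is preserved by $\aut(\G)$, so $\aut(\G)$ lifts.
\end{proof}

\begin{theorem}\label{the:cover}
Let $\G$ be a tetravalent $G$-half-arc-transitive graph with $a<r$. There are finite regular coverings $Y\to\Alt_G(\G)$ of arbitrarily large odd degree, along which $\bar G$ lifts, such that
$$\aut(\G^Y)=G^Y\,R_{G^Y}(\G^Y).$$
These graphs $\G^Y$ are half-arc-transitive if and only if $a\mid r$ or $M_G(\G)$ is nontrivial. In that case they have radius $r$, attachment number $a$ and jump $q$.
\end{theorem}

\begin{proof}
The graph $X$ is vertex-transitive of valency $\ell\ge3$, hence $3$-edge-connected. Apply Theorem~\ref{the:lift} with $H=\bar G$ and any $g\ge4r$. The degree tends to infinity with $g$. By Lemma~\ref{le:girth}, applied to $(\G^Y,G^Y)$, the group $\aut(\G^Y)$ acts on $Y$. The kernel of this action is $R_{G^Y}(\G^Y)$, and $G^Y$ already induces all of $\aut(Y)$. This proves the displayed equality.

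If $a\mid r$, then the kernel preserves the orientation. Suppose that $a\nmid r$. The monodromy group of $(\G^Y,G^Y)$ is the image under $\mu$ of a subgroup of odd index in $\pi_1(X)$. Since $|M_G(\G)|\le2$, it equals $M_G(\G)$. By Theorem~\ref{the:mon}, the kernel preserves the orientation if this group is nontrivial, and $\G^Y$ is arc-transitive otherwise.

Whenever the kernel preserves the orientation, so does $\aut(\G^Y)$. The graph is then half-arc-transitive, and its alternating cycles are the $C_y$.
\end{proof}

\section{The graphs with nontrivial monodromy}\label{sec:ex}

Throughout this section $\ell\ge3$ is odd and $k\ge2$ is even, and we put $a=2k$ and $r=\ell k$. We construct a pair $(\G,G)$ with these parameters and with nontrivial monodromy. The graph will be a Cayley graph of a perfect group. We find the group by the standard method of applying Jordan's theorem to a suitable diagram.

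\begin{lemma}\label{le:map}
There are a prime $p\equiv-1\pmod k$, a set $\Omega$ of size $n>6$ divisible by $2k\ell$, and permutations $\sigma,\tau$ of $\Omega$ with the following properties.
\begin{itemize}\itemsep=0pt
\item[(i)] All cycles of $\sigma$ have length $\ell$, and all cycles of $\tau$ have length $2$.
\item[(ii)] $\sigma\tau$ is a $p$-cycle with at least three fixed points.
\item[(iii)] $\la\sigma,\tau\ra$ is the alternating group $A_n$, and no automorphism of $A_n$ inverts $\sigma$ and fixes $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is $m\ge3$ such that $p=(\ell+2)km-1$ is prime. Put $\nu=2km$ and $j=\nu/2-1\ge5$. Draw a horizontal path $w_0,w_1,\dots,w_{j+1}$ in the plane. Attach a pendant edge to each of $w_1,\dots,w_j$, below the path at $w_2$ and above it at the other vertices. This is a plane tree with $\nu$ vertices, all of degree $1$ or $3$. Add loops, each bounding a face of length $1$, until every vertex has degree $\ell$.

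Let $\Omega$ be the set of the $n=\ell\nu$ half-edges of this plane map. Let $\sigma$ send each half-edge to the next one around its vertex, and let $\tau$ interchange the two halves of each edge. Then (i) holds. The cycles of $\sigma\tau$ correspond to the faces. There are $n/2-\nu+1\ge3$ loops, each giving one fixed point. The remaining face has length $n/2+\nu-1=p$. This proves (ii).

The group $\la\sigma,\tau\ra$ is transitive and contains a $p$-cycle with $n/2<p\le n-3$. It is therefore primitive, and it contains $A_n$ by Jordan's theorem \cite[Theorem~3.3E]{DixMor}. As $\ell$ is odd and $4\mid n$, both generators are even.

Since $n>6$, an automorphism of $A_n$ inverting $\sigma$ and fixing $\tau$ would be induced by a permutation of $\Omega$. This permutation would give an automorphism of the tree that reverses the cyclic order of the tree edges at every vertex. Such an automorphism preserves the path $w_1,\dots,w_j$. If it fixes this path pointwise, then it fixes the three tree edges at $w_2$. If it reverses the path, then it maps $w_2$ to $w_{j-1}$, and the pendant edges at these vertices lie on opposite sides. In both cases it preserves the cyclic order at $w_2$, a contradiction.
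\end{proof}

Let $V$ be the group of functions $\Omega\to\ZZ_k$ whose values sum to zero. Let $P=V\rtimes A_n$ be the group of all permutations
$$(\pi,\xi)\colon\ (d,i)\mapsto(d\pi,\,i+\xi(d)),\qquad \pi\in A_n,\ \xi\in V,$$
of $\Omega\times\ZZ_k$. Since $k\mid n$, the constant function $1$ gives a central element $c\in P$ of order $k$.

\begin{lemma}\label{le:P}
The group $P$ is perfect, and each of its proper normal subgroups lies in $V$. It is generated by two elements $S=(\sigma,\xi)$ and $T=(\tau,\eta)$ with $S^\ell=c$ and $T^2=c^{1+k/2}$.
\end{lemma}

\begin{proof}
Choose $\xi$ with sum $1$ on every cycle of $\sigma$, and $\eta$ with sum $1+k/2$ on every cycle of $\tau$. Both lie in $V$, because $k$ divides $n/\ell$ and $n/2$. The two relations then hold.

If $d$ is a fixed point of $\sigma\tau$, then $\{d,d\sigma\}$ is a cycle of $\tau$. Different fixed points give different cycles, since $\ell\ge3$. On $\{d\}\times\ZZ_k$ the element $ST$ adds $\xi(d)+\eta(d\sigma)$. We may therefore choose $\eta$ so that this amount is $1,0,0$ at three fixed points $d_1,d_2,d_3$, respectively. Then $\zeta=(ST)^p$ lies in $V$ and takes the values $-1,0,0$ at these points.

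Some $h\in\la S,T\ra$ induces the $3$-cycle $(d_1\,d_2\,d_3)$ on $\Omega$. The commutator of $\zeta$ and $h$ is the function taking the values $1$ and $-1$ at two points and $0$ elsewhere. As $A_n$ is $2$-transitive, its conjugates under $\la S,T\ra$ generate $V$. Hence $\la S,T\ra=P$ and $V\le P'$, so $P$ is perfect. A normal subgroup not contained in $V$ maps onto $A_n$. The quotient by it is then abelian, and hence trivial.
\end{proof}

In $Q=P\times P$ put
$$s=(S,S^{-1}),\qquad t=(T,Tc^{-1}),\qquad \kappa=s^\ell=(c,c^{-1}),\qquad K=\la\kappa\ra,$$
and let $x$ be the automorphism of $Q$ interchanging the two factors. Then $s$ has order $r$, the group $K$ is central of order $k$, and
\begin{equation}\label{eq:rel}
t^2=\kappa^{1+k/2},\qquad s^x=s^{-1},\qquad t^x=ts^{-\ell}.
\end{equation}

\begin{lemma}\label{le:Q}
We have $\la s,t\ra=Q$ and $\la s\ra\cap\la s\ra^t=K$.
\end{lemma}

\begin{proof}
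The group $\la s,t\ra$ projects onto both factors; for the second, recall that $c=S^\ell$. Suppose that it is a proper subgroup. By Goursat's lemma there are proper normal subgroups $N_1,N_2$ of $P$ and an isomorphism $P/N_1\to P/N_2$ taking the images of $S$ and $T$ to those of $S^{-1}$ and $Tc^{-1}$. By Lemma~\ref{le:P}, $V/N_i$ is the unique maximal normal subgroup of $P/N_i$. So the isomorphism induces an automorphism of $A_n$ inverting $\sigma$ and fixing $\tau$, contrary to Lemma~\ref{le:map}.

The intersection $\la s\ra\cap\la s\ra^t$ contains $K$. It is centralised by $s$, and it is normalised by $t$ because $t^2$ is central. It is thus an abelian normal subgroup of $Q$, so it lies in $V\times V$. Finally, $\la s\ra\cap(V\times V)=K$.
\end{proof}

\begin{construction}\label{con:cay}
Define $u_i\in Q$ for $i\in\ZZ_{2r}$ by $u_{2j}=s^j$ and $u_{\ell+2j}=ts^j$. Let $\G$ be the graph with vertex set $Q$ and oriented edges $h\to u_1h$ and $h\to u_{-1}h$ for $h\in Q$. Let $G$ be generated by $x$ and the right multiplications by elements of $Q$.
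\end{construction}

\begin{proposition}\label{pro:cay}
The graph $\G$ from Construction~\ref{con:cay} is tetravalent and $G$-half-arc-transitive, with $\rad_G(\G)=\ell k$, $\att_G(\G)=2k$ and $\jum_G(\G)=k-1$. The graph $\Alt_G(\G)$ is not bipartite, and $M_G(\G)$ is nontrivial.
\end{proposition}

\begin{proof}
As $t\notin\la s\ra$, the $2r$ elements $u_i$ are distinct. We have $u_{\pm1}=ts^i$ with $i=(\pm1-\ell)/2$. If a product of two of the elements $u_{\pm1}$, equal or not, were trivial, then $ts^it\in\la s\ra$ for such an $i$. By Lemma~\ref{le:Q} this would give $s^i\in K$, so $\ell\mid i$, whereas $2i\equiv\pm1\pmod\ell$. Thus $\G$ is simple and tetravalent, and each edge has a single orientation. It is connected, since $\la u_1,u_{-1}\ra=\la s,t\ra=Q$. By~(\ref{eq:rel}) we have $u_i^x=u_{-i}$. So $G$ preserves the orientation and is transitive on the vertices and on the edges.

Since $u_{\pm1}u_{2j}=u_{2j\pm1}$, the cycle $C=(u_0,\dots,u_{2r-1})$ is alternating, and the radius is $r$. The tails on $C$ form the set $\la s\ra$, and the heads form $t\la s\ra$. The alternating cycles are the translates $Ch$ with $h\in Q$. The second one through $1$ is $Ct^{-1}$, which equals $Ct$ because $t^2\in K$. Its tails form $\la s\ra t$, and its heads form $t\la s\ra t=\la s\ra^t$. Lemma~\ref{le:Q} now gives $C\cap Ct=K\cup tK$, so the attachment number is $2k$.

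We have $u_{2j\ell}=\kappa^j$ and $u_{(2j+1)\ell}=t\kappa^j$. Put $\varepsilon=1+k\in\ZZ_{2k}$, and note that $\varepsilon^2=1$ because $k$ is even. From $t^2=\kappa^{1+k/2}$ we obtain
\begin{equation}\label{eq:twist}
u_{i\ell}\,t=u_{(\varepsilon i+1)\ell}\qquad(i\in\ZZ_{2k}).
\end{equation}
Hence the jump is $k-1$.

Let $\rho_{Ch}$ be the rotation $u_ih\mapsto u_{i+\ell}h$ of $Ch$. It depends only on the cycle, since the stabiliser of $C$ in $Q$ is $\la s\ra$, which acts on $C$ by rotations. Every edge of $\Alt_G(\G)$ has the form $\{Ch,Cth\}$. By~(\ref{eq:twist}), $\rho_{Cth}$ agrees with $\rho_{Ch}^{\,\varepsilon}$ on $Ch\cap Cth$. Thus $\mu(W)=\varepsilon^j$ for every closed walk $W$ of length $j$.

The perfect group $Q$ has no subgroup of index $2$, and it is transitive on the vertices of $\Alt_G(\G)$. So this graph is not bipartite, and $\varepsilon\in M_G(\G)$.
\end{proof}

For $k\ge4$, Proposition~\ref{pro:cay} answers \cite[Question~6.4]{RamSpa} in the affirmative. Combining it with Theorem~\ref{the:cover} gives the negative answer to \cite[Question~1]{PotSpa17}.

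\begin{theorem}\label{the:counter}
Let $a$ be a positive multiple of $4$ and let $\ell\ge3$ be odd. There are infinitely many tetravalent half-arc-transitive graphs with radius $\ell a/2$, attachment number $a$ and jump $a/2-1$. In these graphs the attachment number does not divide the radius.\qed
\end{theorem}

\section{The parameters of tetravalent half-arc-transitive graphs}

It remains to provide starting graphs for Theorem~\ref{the:cover} when $a\mid r$. We use a variant of the tightly attached graphs of~\cite{Mar98,Spa08} in which the layers are groups of rank at most two.

\begin{construction}\label{con:even}
Let $r=ah$ with $h\ge2$, let $q$ be reduced modulo $a$, and choose $\tilde q\in\ZZ_r^*$ congruent to $q$ modulo $a$. Let $\theta$ be the automorphism $(y,z)\mapsto(\tilde qy,y+z)$ of $U=\ZZ_r\times\ZZ_h$, and put $b_i=\theta^i(1,0)$. Let $m$ be $r$ times the order of $\theta$, so that $m\ge4$ and $b_0+\dots+b_{m-1}=0$. The graph $\G$ has vertex set $\ZZ_m\times U$ and oriented edges
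$$(i,v)\to(i+1,v)\qquad\mbox{and}\qquad(i,v)\to(i+1,v+b_i).$$
The group $G$ is generated by the translations of the second coordinate and the two maps
$$(i,v)\mapsto(i+1,\theta(v))\qquad\mbox{and}\qquad(i,v)\mapsto(i,\,b_0+\dots+b_{i-1}-v).$$
\end{construction}

\begin{lemma}\label{le:even}
The graph $\G$ from Construction~\ref{con:even} is tetravalent and $G$-half-arc-transitive, with $G$-radius $r$, $G$-attachment number $a$ and $G$-alternating jump $q$.
\end{lemma}

\begin{proof}
The elements $b_0=(1,0)$ and $b_1=(\tilde q,1)$ generate $U$, so $\G$ is connected. The generators of $G$ preserve the oriented edges, and the last one interchanges the two kinds of edges. Hence $G$ is half-arc-transitive.

The two alternating cycles through $(1,0)$ have vertex sets $\{0,1\}\times\la b_0\ra$ and $\{1,2\}\times\la b_1\ra$. Two steps along them add $b_0$ and $b_1$, respectively, and both of these elements have order $r$. The cycles meet in $\{1\}\times(\la b_0\ra\cap\la b_1\ra)=\{1\}\times\la hb_0\ra$, a set of size $a$. Since $hb_1=qhb_0$, moving $\ell=2h$ steps along the second cycle amounts to moving $q\ell$ steps along the first.
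\end{proof}

We can now prove the main result.

\begin{theorem}\label{the:main}
Let $r\ge2$, let $a$ be a positive divisor of $2r$, and let $q$ be reduced modulo $a$. A tetravalent half-arc-transitive graph with radius $r$, attachment number $a$ and alternating jump $q$ exists if and only if one of the following holds:
\begin{itemize}\itemsep=0pt
\item[(i)] $a=r$ and $q^2\not\equiv\pm1\pmod a$;
\item[(ii)] $a<r$ and $a\mid r$;
\item[(iii)] $a<r$, $a\nmid r$, $4\mid a$ and $q=a/2-1$.
\end{itemize}
In each case there are infinitely many such graphs.
\end{theorem}

\begin{proof}
No half-arc-transitive graph has $a=2r$, and the case $a=r$ is Proposition~\ref{pro:tight}. Let $a<r$. If $a\mid r$, apply Theorem~\ref{the:cover} to the pair from Lemma~\ref{le:even}. If $a\nmid r$, then condition (iii) is necessary by Theorem~\ref{the:mon} with $G=\aut(\G)$, and it is sufficient by Theorem~\ref{the:counter}.
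\end{proof}

\begin{corollary}
Let $r\ge2$ and $a\mid 2r$. A tetravalent half-arc-transitive graph with radius $r$ and attachment number $a$ exists if and only if either $a=r\notin\{2,3,4,5,6,8,10,12,24\}$, or $a<r$ and at least one of $a\mid r$ and $4\mid a$ holds. In particular, the attachment number divides the radius in all such graphs of radius $r$ if and only if $r$ is odd or a power of $2$.
\end{corollary}

\begin{proof}
Suppose that every unit modulo $r$ has square $\pm1$. If all the squares are $1$, then $r\mid24$. Otherwise $-1$ is a square, so neither $3$ nor $4$ divides $r$. As $\ZZ_r^*$ has exponent $4$, this leaves $r\in\{5,10\}$. Conversely, for each of these values of $r$ every unit has square $\pm1$. The first statement now follows from Theorem~\ref{the:main}. For the second, the radii in case (iii) are the products of an even number and an odd number greater than $1$.
\end{proof}

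It was pointed out in~\cite{RamSpa} that a positive answer to the question of Poto\v cnik and \v Sparl would reduce the study of the half-arc-transitive graphs with $a<r$ to cyclic covers of graphs admitting an action with attachment number $1$. By \cite[Theorem~5.6]{RamSpa}, the corresponding quotient of a graph in case (iii) has attachment number $2$. These quotients must therefore be part of any classification along those lines.

The graphs that we obtain in case (iii) are very large, and the census~\cite{PotSpiVer15} shows only that every example has more than $1000$ vertices. We close with the following problem.

\begin{problem}
Find the smallest tetravalent half-arc-transitive graph whose attachment number does not divide its radius.
\end{problem}

\end{document}
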